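# A short proof of the Euler-like vector field theorem for filtered manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Germs of Euler-like vector fields along a submanifold correspond bijectively to germs of tubular neighborhood embeddings. This is due to Bursztyn, Lima and Meinrenken, and for filtered manifolds to Haj Saeedi Sadegh and Higson. We prove the filtered theorem from the definitions. Lagrange polynomials in the vector field supply the coordinates, and one limit formula gives existence, gluing and uniqueness. The proof uses no deformation space, no adapted frame and no Lie bracket.

## 1. Introduction

### Known results

For an ordinary submanifold $M\subset V$, the correspondence is [BLM, Proposition 2.7]; a local form is due to Dang [D]. Haj Saeedi Sadegh and Higson reproved it using the deformation space [HH, Theorem 1.3] (see also [BBLM]) and extended it to filtered manifolds [HH, Theorem 10.8].

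Weighted Euler-like fields on $\mathbb R^n$ were linearized in [AGR] and, by a short Moser argument, in [M, Lemma 2.5]. Qiu [Q] recovers this from formal linearization and Chen's theorem. Loizides and Meinrenken treat general weightings in [LM1], and show in [LM2] that filtered submanifolds carry weightings.

The shortest route to the filtered theorem that I know from these works has four stages.

1. Construct privileged coordinates from a frame adapted to the Lie filtration ([HH, Lemma 7.5], [LM2]).
2. Deduce that the normal space is a manifold.
3. Linearize the field. This uses either the deformation space and bracket relations among vector fields on it, or an auxiliary tubular neighborhood and a Moser computation.
4. Prove uniqueness separately.

### What is new

The main observation is that stage 1 is unnecessary. An Euler-like field $E$ acts as the scalar $q$ on the $q$-th graded piece of the algebra of functions. So Lagrange polynomials in $E$ split any function into approximate eigenfunctions, and coordinates can be selected from these. With enough interpolation nodes, the errors vanish to high order in the *ordinary* sense. We can therefore linearize $E$ before knowing the local structure of the filtration.

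Stage 2 then follows from Taylor's formula. Stages 3 and 4 reduce to a substitution in an ODE and the intrinsic formula (1) below. Since neither the bracket condition nor a constant rank condition is used, the same proof covers ordinary submanifolds, filtered submanifolds and all weightings.

Several ingredients are borrowed. The ODE in Step 2 is the one underlying [BLM], [HH] and [M]. In the ordinary case, formula (1) appears in [BLM], where it is used for uniqueness. Obtaining exact eigenfunctions as limits of approximate ones goes back to Koenigs and Sternberg [S]. The derivations in Step 5 are those of [HH, §6]. For ordinary submanifolds the gain is accordingly smaller: the auxiliary tubular neighborhood and the Moser computation disappear.

### A correction to the statement

Definition 10.3 of [HH] normalizes only the first derivative of a tubular neighborhood embedding. Read literally, this makes [HH, Theorem 10.8] false for filtrations of two or more steps. We use the now standard normalization, that the weighted linear approximation is the identity ([M, Remark 2.7], [LM1]). Section 4.2 gives counterexamples to the literal reading and shows that this normalization selects exactly the embeddings constructed in [HH].

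## 2. Definitions and statement

Let $M$ be an embedded submanifold of $V$. After shrinking $V$, we may assume that $M$ is closed.

**The filtration.** Let $\mathcal H^1\subset\dots\subset\mathcal H^r$ be sets of vector fields on $V$, with $\mathcal H^r$ the set of all vector fields. For a filtered manifold $(V,H)$, take $\mathcal H^p=\Gamma(H^p)$. The ordinary case is $r=1$.

A *product of weight $j$* is an operator $X_1\cdots X_l$ with $X_i\in\mathcal H^{p_i}$ and $\sum p_i=j$. The identity is the product of weight $0$. Put
$$I_q=\{f\in C^\infty(V): Df|_M=0\text{ for every product }D\text{ of weight}<q\},$$
and define $I_q(U)$ likewise for open $U\subset V$. Thus $I_0=C^\infty(V)$, and $I_1$ is the vanishing ideal of $M$. The definition and the Leibniz rule give:

- **(F1)** $I_pI_q\subset I_{p+q}$, and $XI_q\subset I_{q-p}$ for $X\in\mathcal H^p$.
- **(F2)** If $f\in I_{rk+1}$, then all derivatives of $f$ of order $\le k$ vanish on $M$.

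A vector field $E$ defined near $M$ is **Euler-like** if
$$(E-q)I_q\subset I_{q+1}\qquad\text{for all }q\ge0 .$$
By bump functions, this condition is local.

The case $q=0$ says that $E|_M=0$. In positive codimension it follows from the other cases. Indeed, if $Eg(m)\neq0$ at some $m\in M$, the identity $(Eg)f=(E-q)(gf)-g(E-q)f$ gives $I_1=I_2=\cdots$ near $m$, contradicting (F2).

**The normal space.** As in [HH], let $N$ be the set of characters (unital homomorphisms to $\mathbb R$) of
$$A=\bigoplus_{q\ge0}I_q/I_{q+1}.$$
The class $[f]_q$ of $f\in I_q$ defines a function on $N$. Give $N$ the weakest topology making these functions continuous. Call a function *smooth* if it is locally a smooth function of finitely many of them. A diffeomorphism is a homeomorphism that matches smooth functions. We do not assume that $N$ is a manifold.

The degree-zero part of $A$ is $C^\infty(M)$, and on it a character $\nu$ is evaluation at a point $\pi(\nu)\in M$. If $\chi$ is a bump function equal to $1$ near $\pi(\nu)$, then $[\chi f]_q=[f]_q$ near $\nu$. Hence $\pi^{-1}(M\cap U)$ is the normal space of $M\cap U$ in $U$.

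For $t\in\mathbb R$, define $\delta_t:N\to N$ by $[f]_q\circ\delta_t=t^q[f]_q$. We identify $M$ with the zero section $\delta_0N$. The **Euler field** is given by $\mathcal Eh=\frac{d}{dt}\big|_{t=1}h\circ\delta_t$.

A **tubular neighborhood embedding** is a diffeomorphism $\Phi$ from an open neighborhood of $M$ in $N$ onto one in $V$, such that
$$\lim_{t\to0^+}t^{-q}f(\Phi(\delta_t\nu))=[f]_q(\nu)\qquad(q\ge0,\ f\in I_q,\ \nu\in N).\tag{T}$$
Replacing $\nu$ by $\delta_s\nu$ multiplies both sides by $s^q$, so it suffices to check (T) for $\nu$ near $M$.

When $r=1$, the space $N$ is the normal bundle, and $[f]_q(\nu)=\lim t^{-q}f(\gamma(t))$ for any curve $\gamma$ leaving $\pi(\nu)$ with normal velocity $\nu$. So (T) is then the usual condition that $\Phi$ fixes $M$ and induces the identity on the normal bundle.

**Theorem.** *The assignment $\Phi\mapsto\Phi_*\mathcal E$ is a bijection from germs along $M$ of tubular neighborhood embeddings to germs along $M$ of Euler-like vector fields. The embedding belonging to $E$ is the inverse of the map $\Psi$ given by*
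$$[f]_q(\Psi(v))=\lim_{t\to0^+}t^{-q}f(\kappa_tv)\qquad(f\in I_q),\tag{1}$$
*where $\kappa_t$ is the flow of $E$ at time $\log t$.*

## 3. Proof

In Steps 1–4, $E$ is a given Euler-like field.

### Step 1. Lagrange interpolation gives coordinates

*Near each $m\in M$ there are coordinates $x_1,\dots,x_n$ centered at $m$, and integers $w_i\ge0$, such that $M$ is cut out by the $x_i$ with $w_i>0$, and*
$$Ex_i=w_ix_i+R_i,\quad\text{where all derivatives of }R_i\text{ of order}\le w_i\text{ vanish on }M.\tag{2}$$

Put $L=r^2$. For $1\le j\le L$, let
$$p_j(T)=\prod_{1\le l\le L,\ l\ne j}\frac{T-l}{j-l},\qquad\text{so that}\qquad\sum_j p_j=1.$$
Let $f\in I_1$. The field $E$ preserves each $I_q$, and $(E-l)\cdots(E-1)f\in I_{l+1}$ for every $l$. Therefore
$$f=\sum_jp_j(E)f,\qquad p_j(E)f\in I_j,\qquad (E-j)\,p_j(E)f\in I_{L+1}.$$

As $f$ and $j$ vary, the differentials of the functions $p_j(E)f$ span the conormal space at $m$. Select functions $x_i$ among them whose differentials form a basis, and let $w_i$ be the corresponding values of $j$. Since $x_i\in I_{w_i}$ and $dx_i(m)\ne0$, (F2) gives $w_i\le r$. Since $R_i\in I_{r^2+1}$, (F2) gives (2).

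Complete these functions to a coordinate system centered at $m$, giving the new coordinates weight $0$. For them, (2) holds because $E|_M=0$.

### Step 2. A substitution removes the errors

Identify a neighborhood of $m$ with a coordinate box $W$ centered at $0$, and put $D_tu=(t^{w_1}u_1,\dots,t^{w_n}u_n)$. The curve $t\mapsto D_tu$ starts on $M$. By (2) and Taylor's formula in $t$, the functions
$$F_i(t,u)=t^{-w_i-1}R_i(D_tu)$$
extend smoothly to $[0,1]\times W$. They vanish for $u\in M$.

The curve $x(t)=\kappa_tv$ is the solution of $t\dot x_i=w_ix_i+R_i(x)$ with $x(1)=v$. The substitution $x=D_tu$ turns this into
$$\dot u=F(t,u),\qquad u(1)=v,$$
which is regular at $t=0$. Points of $M$ are stationary. So for $v$ near $m$ the solution exists on all of $[0,1]$, and
$$\xi(v):=u(0)=\lim_{t\to0^+}D_t^{-1}\kappa_tv$$
is a diffeomorphism between neighborhoods of $m$ that fixes the points of $M$.

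From $\kappa_t\kappa_s=\kappa_{ts}$ we get $\xi(\kappa_sv)=D_s\xi(v)$ for $s$ near $1$. Hence $E\xi_i=w_i\xi_i$.

Rename the $\xi_i$ of weight zero $y$, and the others $z_1,\dots,z_k$. After shrinking, we have a **linear chart** at $m$. By this we mean a chart $(y,z)$ from an open set $U$ onto a box centered at $0$, in which
$$M\cap U=\{z=0\},\qquad E=\sum_{i=1}^k w_iz_i\,\partial_{z_i},\qquad w_i\ge1.$$
The set $U$ is stable under $\kappa_t$ for $0<t\le1$.

### Step 3. In a linear chart, $\Psi$ is the identity

Let $P_q$ be the space of functions $\sum_{w\cdot\alpha=q}c_\alpha(y)z^\alpha$ on $U$, with smooth $c_\alpha$. If $h\in P_q\cap I_j(U)$ and $j\ne q$, then
$$h=\frac{(E-j)h}{q-j}\in I_{j+1}(U).$$
Starting from $j=0$, this shows $P_q\subset I_q(U)$. Starting from $j=q+1$, it shows that an element of $P_q\cap I_{q+1}(U)$ lies in every $I_j(U)$. By (F2), its coefficients then vanish. Thus
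$$P_q\subset I_q(U),\qquad P_q\cap I_{q+1}(U)=0.\tag{3}$$

Taylor's formula in $z$ writes any $f\in C^\infty(U)$ as $f_0+\dots+f_q+\rho$. Here $f_j\in P_j$, and $\rho$ is a finite sum of smooth multiples of monomials $z^\alpha$ with $w\cdot\alpha>q$. In particular $\rho\in I_{q+1}(U)$. If $f\in I_q(U)$, then (3) forces $f_0,\dots,f_{q-1}$ to vanish, one after another. Hence
$$I_q(U)=P_q\oplus I_{q+1}(U),\qquad \lim_{t\to0^+}t^{-q}f(\kappa_tv)=f_q(v)\quad\text{for } f\in I_q(U).\tag{4}$$

The first equality identifies the graded algebra of $U$ with the polynomial algebra $C^\infty(M\cap U)[z_1,\dots,z_k]$. Taking characters gives
$$\pi^{-1}(M\cap U)=(M\cap U)\times\mathbb R^k,$$
with $[f]_q$ corresponding to the polynomial $f_q$. These polynomials are smooth and include the coordinates. So the topology and smooth functions are the usual ones, and $N$ is a manifold.

The second equality in (4) now says that (1) defines $\Psi$ on $U$, and that $\Psi|_U$ is the inclusion of the box $U$ into $(M\cap U)\times\mathbb R^k$.

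### Step 4. Existence and uniqueness

Let $B$ be the union of the domains of all linear charts. Formula (1) involves no choices. By Step 3, it defines a local diffeomorphism $\Psi:B\to N$ that fixes $M$ and satisfies
$$\Psi\circ\kappa_t=\delta_t\circ\Psi\quad(0<t\le1),\qquad \pi(\Psi(v))=\lim_{t\to0^+}\kappa_tv.$$

Suppose $\Psi(v)=\Psi(v')$. Then $\kappa_tv$ and $\kappa_tv'$ have the same limit, so for small $t$ they lie in one linear chart. They have the same image under $\Psi$, so they coincide, and $v=v'$.

Thus $\Phi=\Psi^{-1}$ is a diffeomorphism between neighborhoods of $M$. For $\nu=\Psi(v)$ we have $\Phi(\delta_t\nu)=\kappa_tv$. This gives $\Phi_*\mathcal E=E$ and turns (1) into (T).

Now let $\Phi'$ be any tubular neighborhood embedding with $\Phi'_*\mathcal E=E$ near $M$. Shrink its domain to a union of small boxes centered on $M$, so that its image lies in $B$ and this equality holds throughout. Then $\Phi'(\delta_t\nu)=\kappa_t\Phi'(\nu)$ for $0<t\le1$, and (T) reads $\Psi(\Phi'(\nu))=\nu$. So $\Phi'=\Phi$ near $M$.

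### Step 5. Every tubular neighborhood embedding gives an Euler-like field

We first check that *if $g\in I_j$ and $[g]_j$ vanishes at every point of $N$, then $g\in I_{j+1}$.*

Let $K\subset A$ be the common kernel of all characters. By (F1), each $X\in\mathcal H^p$ induces a derivation of $A$ of degree $-p$. So $e^{sX}$ is an automorphism of $A$, given on each element by a polynomial in $s$. Automorphisms preserve $K$, and hence so does $X$. If $[g]_j\in K$ and $D$ is a product of weight $j$, it follows that $Dg|_M\in K\cap C^\infty(M)=0$. Thus $g\in I_{j+1}$.

Now let $\Phi$ be a tubular neighborhood embedding. Replace $V$ by its image and put $E=\Phi_*\mathcal E$. Take $f\in I_q$ and set $g=(E-q)f$. For $\nu\in N$, the function $h(t)=f(\Phi(\delta_t\nu))$ is smooth near $0$, and (T) gives $h(t)=ct^q+O(t^{q+1})$. Hence
$$g(\Phi(\delta_t\nu))=th'(t)-qh(t)=O(t^{q+1}).$$
If $g\in I_j$ with $j\le q$, then (T) applied to $g$ shows that $[g]_j$ vanishes on $N$, so $g\in I_{j+1}$. Starting from $j=0$, we reach $g\in I_{q+1}$. Thus $E$ is Euler-like, and the theorem is proved. ∎

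## 4. Complements

Nothing in this section is used in the proof above.

### 4.1. Where the bracket condition matters

In [HH], the subbundles $H^p$ satisfy $[\Gamma(H^p),\Gamma(H^q)]\subset\Gamma(H^{p+q})$, and the intersections $G^p=H^p|_M\cap TM$ are subbundles. These hypotheses ensure that the two sides of the bijection are nonempty. For completeness we verify this using canonical coordinates of the second kind, which are a classical tool when $M$ is a point (see [CP]).

**Proposition.** *Under these hypotheses an Euler-like field exists. In particular, $N$ is a manifold. Moreover, for $q\ge1$ and $m\in M$, the vectors in $T_mV$ that annihilate $I_q$ form the space $H^{q-1}_m+T_mM$, where $H^0=0$.*

*Proof.* The bundle $G^p/G^{p-1}$ injects into $H^p/H^{p-1}$. So near $m$ there is a frame of weighted vector fields $Y_a,Z_i$ such that those of weight $\le p$ frame $H^p$, and the $Y_a$ restrict to a frame of $TM$. Let $w_i$ be the weight of $Z_i$.

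Expand a product in this frame. Moving a coefficient to the left, or interchanging adjacent factors, creates only shorter products of no greater weight. By induction on length, a product of weight $<q$ is a $C^\infty$-combination of ordered monomials $Y^\beta Z^\alpha$ of weight $<q$. Since the $Y_a$ are tangent to $M$, we have locally
$$f\in I_q\iff Z^\alpha f|_M=0\ \text{ whenever }w\cdot\alpha<q.$$

Use the flows of the $Z_i$ to define a chart $(y,z)\mapsto e^{z_kZ_k}\circ\dots\circ e^{z_1Z_1}(y)$, with $y\in M$. In this chart $Z^\alpha f|_M=\partial_z^\alpha f|_{z=0}$. So $f\in I_q$ exactly when its Taylor coefficients of weight $<q$ vanish. This gives the last assertion. It also shows that $\sum w_iz_i\partial_{z_i}$ is Euler-like near $m$. A partition of unity patches these fields to an Euler-like field near $M$. ∎

The theorem also covers any weighting in the sense of [LM1]. Take $\mathcal H^p$ to be the vector fields that lower the filtration degree by at most $p$. Taylor's formula in weighted coordinates shows that $(I_q)$ is then the given filtration. Conversely, Step 3 shows that any filtration as in Section 2 that admits an Euler-like field is a weighting.

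### 4.2. The definition printed in [HH]

A vector $X\in H^q_m$ determines a vertical vector $\tau_X\in T_mN$, with $\tau_X[f]_j$ equal to $Xf$ for $j=q$ and to $0$ otherwise. In place of (T), Definition 10.3 of [HH] requires:

- **(a)** $\Phi$ is the identity on $M$.
- **(b)** $d\Phi(\tau_X)$ lies in $H^q_m$ and is congruent to $X$ modulo $H^{q-1}_m+G^q_m$.

For $r=1$ this is equivalent to (T). For larger $r$, the correspondence can fail in three ways. In each example $V=\mathbb R^2$, with $H^p=\mathbb R\partial_x$ for $1\le p<r$, and the coordinates $(x,y)$ identify $N$ with $\mathbb R^2$.

- *It need not be injective* (cf. [M, Remark 2.7]). Take $r=2$ and $M=\{0\}$. Both the identity and $(x,y)\mapsto(x,y+x^2)$ satisfy (a) and (b), and both preserve $\mathcal E=x\partial_x+2y\partial_y$.
- *It need not be well defined.* Take $r=3$ and $M=\{0\}$. The map $(x,y)\mapsto(x,y+x^2)$ satisfies (a) and (b). It sends $\mathcal E=x\partial_x+3y\partial_y$ to a field $E$ with $(E-3)y=-x^2\notin I_4$.
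- *It need not be surjective.* Take $r=2$ and $M=\{x=0\}$. Then $I_q=(x^q)$, $\mathcal E=x\partial_x$, and $E=x\partial_x+x\partial_y$ is Euler-like. If $\Phi_*\mathcal E=E$, then along $M$ the vector $d\Phi(\partial_x)$ is an eigenvector of the linearization of $E$ with eigenvalue $1$. So it is a nonzero multiple of $\partial_x+\partial_y$, and does not lie in $H^1$.

Condition (T) describes exactly the embeddings that [HH] constructs. Their embedding is the time-one flow of $\lambda^{-1}E+\partial_\lambda$, starting from the zero fiber of the deformation space. For $t>0$ the integral curves are $t\mapsto(\kappa_tv,t)$. By the definition of that space, such a curve tends to $(\nu,0)$ precisely when $t^{-q}f(\kappa_tv)\to[f]_q(\nu)$ for all $q$ and all $f\in I_q$. This says that $\nu=\Psi(v)$.

Finally, no valid case of the literal existence statement is lost: *our $\Phi$ satisfies (a) and (b) whenever some embedding inducing $E$ does.* Condition (a) is clear. In a linear chart,
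$$d\Phi(\tau_X)=\sum_{w_i=q}(Xz_i)\,\partial_{z_i}.$$
So $d\Phi(\tau_X)-X$ annihilates each $z_i$ with $w_i\ge q$, and hence all of $I_q$. By the Proposition, it lies in $H^{q-1}_m+T_mM$. If some embedding inducing $E$ satisfies (a) and (b), then the $q$-eigenspace of the linearization of $E$ at $m$ lies in $H^q_m$. In that case $d\Phi(\tau_X)\in H^q_m$, and
$$d\Phi(\tau_X)-X\in H^q_m\cap(H^{q-1}_m+T_mM)=H^{q-1}_m+G^q_m .$$
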